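# PERIODIC GROUPS WITH INDEXED WORD PROBLEM ARE FINITE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that if a finitely generated group with indexed word problem is not virtually nilpotent, then almost every word in its generators has infinite order. In particular no infinite periodic group has an indexed word problem.

## Section 1. Introduction.

A finitely generated group has context-free word problem exactly when it is virtually free [MS], [D]. Gilman proved his shrinking lemma [G] in order to study groups whose word problem is indexed, and it is an old question whether these too are virtually free. The answer is yes for accessible groups whose word problem is accepted by a deterministic nested stack automaton with limited erasing [GS]. There are also recent results for two other subclasses of the indexed languages. The word problem of $\mathbb Z^3$ is not well-nested multiple context-free [Y], and a group with EDT0L word problem is periodic [BEEGL]. Whether an infinite periodic group can occur is left open in [BEEGL], even for EDT0L languages.

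Here we answer the question for all periodic groups, with no restriction on the grammar or on the orders of elements. We do not settle it for arbitrary groups, and our method says nothing about $\mathbb Z^2$.

The proof has three parts. A balanced form of the shrinking lemma forces random paths in the Cayley graph through bottlenecks of polynomial size. These bottlenecks exclude certain short relations among the factors of a random periodic word. A second shrinking argument produces just such a relation from any word of finite order, however large the order may be. The use of Higman's theorem with distinguished letters comes from [G], and the analysis of derivation trees descends from [H] and [G].

## Section 2. A Result on Indexed Word Problems.

Throughout, $\Sigma$ is a finite alphabet generating a group $G$, $|w|$ is the length of $w\in\Sigma^*$, and $\bar w$ is its value in $G$. We assume that $\Sigma$ has formal inverses and includes a letter of value $1$. The word problem is $W=\{w\mid \bar w=1\}$. Indexed languages are closed under homomorphism and inverse homomorphism [A], so the property that $W$ is indexed is independent of $\Sigma$ and passes to finitely generated subgroups. A factor of a word is a block of consecutive letters. Paths are edge paths in the Cayley graph.

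**Theorem A.** *Suppose $G$ has indexed word problem and is not virtually nilpotent. For every $d$, the fraction of words of length $\ell$ whose value has finite order is $O(\ell^{-d})$.*

The infinite dihedral group shows that virtually nilpotent groups must be excluded.

**Corollary 1.** *A finitely generated periodic group with indexed word problem is finite. Every periodic subgroup of a group with indexed word problem is locally finite.*

*Proof.* A finitely generated periodic group which is virtually nilpotent is finite. □

Corollary 1 applies to the periodic groups of Golod and Shafarevich, of Grigorchuk, and of Gupta and Sidki, as well as to infinite Burnside groups and Tarski monsters. By contrast, the complement of the word problem of Grigorchuk's first group is indexed [HR].

**Corollary 2.** *If $G$ has indexed word problem, $N$ is a periodic normal subgroup, and $G/N$ is virtually nilpotent, then $N$ is finite.*

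*Proof.* The ball of radius $\ell$ in $G/N$ has polynomial size $b(\ell)$. By the Cauchy–Schwarz inequality, a fraction at least $1/b(\ell)$ of the words of length $2\ell$ have value in $N$. So $G$ is virtually nilpotent, and its periodic subgroups are finite. □

**Corollary 3.** *If $G$ has indexed word problem and contains no $\mathbb Z^2$, then the centralizer of each element of infinite order is locally virtually cyclic.*

*Proof.* Let $z$ have infinite order and be central in a finitely generated subgroup $H$. Include $z$ among the generators of $H$. Erasing $z^{\pm1}$ maps the word problem of $H$ onto that of $H/\langle z\rangle$, which is therefore indexed. This quotient is periodic because $H$ contains no $\mathbb Z^2$, so it is finite. □

The next corollary is the first half of [CEF, Conjecture 8.2].

**Corollary 4.** *A group with EDT0L word problem is finite.*

*Proof.* EDT0L languages are indexed, and the group is periodic by [BEEGL]. □

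The bottlenecks are described by the following theorem.

**Theorem B.** *Suppose $G$ has indexed word problem. There are constants $c>0$ and $K$ such that for all integers $n\ge1$ and $R\ge10$ some set $Z\subset G$ satisfies these conditions.*

(1) $|Z|\le R^K$.

(2) *For a fraction at least $c$ of the pairs $(u,v)\in\Sigma^n\times\Sigma^{n+1}$, every path of length at most $R$ from $\bar u$ to $\bar v$ meets $Z$.*

This is a weak form of the separation properties of virtually free groups studied in [MS] and [GS]. We prove Theorem B in Section 4 and Theorem A in Section 6.

## Section 3. Derivation Trees.

We use Fischer's theorem that the indexed languages are the OI macro languages, together with his standard form for macro grammars [F]; see also [ES]. These results describe an indexed language $L$ as follows. There are a finite set $X$ of variables, finitely many nonterminals, and finitely many productions of the forms
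$$A\to\eta \quad\text{with } \eta\in(\Sigma+X)^*,\qquad\qquad A\to B(A_\xi:\xi\in X).$$
The languages $L_A\subset(\Sigma+X)^*$ are the smallest ones with two properties. For a production of the first form, $\eta\in L_A$. For one of the second form, $L_A$ contains every word obtained from a word of $L_B$ by replacing each occurrence of each variable $\xi$, independently, by a word of $L_{A_\xi}$. Finally $L=L_S$ for a certain nonterminal $S$.

Thus each $w\in L$ has a finite derivation tree. A vertex $p$ carries a nonterminal $A(p)$ and a word $\beta(p)\in L_{A(p)}$, and the root carries $S$ and $w$. At a leaf, $\beta(p)$ is the right side of a production of the first form. Any other vertex $p$ has one child $p_0$ called its *head*, and one further child, called an *argument*, for each occurrence of a variable in $\beta(p_0)$. Substituting the words of the arguments into $\beta(p_0)$ gives $\beta(p)$.

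Call the occurrences of variables in $\beta(p)$ the *holes* of $p$. Working down from the root, we assign to each symbol of $\beta(p)$ a factor of $w$, its *yield*, and write $w(p)$ for the product of these yields.

- A terminal letter is its own yield.
- If $p'$ is an argument of $p$, then $\beta(p')$ is a factor of $\beta(p)$ and inherits its yields.
- The hole of $p_0$ corresponding to the argument $p'$ has yield $w(p')$.

So $w(p)$ is a factor of $w$, and $w(p_0)=w(p)$. The length of a hole is the length of its yield.

**Lemma 1.** *Let $\beta\in L_{A(p)}$. Suppose $v$ is formed from $\beta$ by replacing each occurrence of a variable by the yield of some hole of $p$ carrying that variable. Then replacing $w(p)$ by $v$ in $w$ gives a word of $L$.*

*Proof.* This is clear at the root. Assume it for $p$. To obtain it for an argument $p'$, put $\beta$ in place of the factor $\beta(p')$ of $\beta(p)$. The result lies in $L_{A(p)}$, and the assumption applies. To obtain it for the head, note that each yield used for a variable $\xi$ is $w(p')$ for an argument $p'$ with nonterminal $A_\xi$. Substituting the corresponding words $\beta(p')$ into $\beta$ again gives a word of $L_{A(p)}$ to which the assumption applies. □

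When $L=W$, Lemma 1 says that $v$ and $w(p)$ have the same value. Changing a single hole shows that holes of $p$ with the same variable have yields of the same value.

The next lemma is a consequence of Higman's theorem.

**Lemma 2.** [G, Lemma 1] *For each $m\ge0$ there is a number $k_m$ such that every word in any $L_A$, with at most $m$ of its symbols distinguished, has a subsequence in $L_A$ which includes those symbols and has length at most $k_m$.*

Fix a positive integer $k$ which is at least $k_0$, $k_1$, and the length of every right side $\eta$. The following variant of [G, Theorem A] controls how much is deleted as well as how much is kept.

**Lemma 3.** *Let $r=8k^2$. Each $w\in L$ with $|w|\ge r$ is a product of at most $r$ factors having a subproduct $v\in L$ with $|w|/r\le|v|\le|w|-|w|/r$.*

*Proof.* Put $t=|w|/r\ge 1$. Consider the vertices $p$ with $|w(p)|\ge2kt$ whose holes all have length at most $t$. The root is such a vertex and no leaf is. Choose one, $p$, with no other below it. Then every argument $p'$ of $p$ has $|w(p')|<2kt$, and the head $p_0$ has a hole of length greater than $t$.

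If $|w(p)|\le|w|/2$, replace $\beta(p)$ by a subsequence in $L_{A(p)}$ of length at most $k$. This deletes between $kt$ and $|w|/2$ letters from $w$.

Otherwise replace $\beta(p_0)$ by a subsequence in $L_{A(p_0)}$ of length at most $k$ which includes a hole longer than $t$. This keeps more than $t$ letters and deletes at least $|w|/2-2k^2t=|w|/4$.

In both cases at most $2k+3\le r$ factors are involved, and the new word lies in $L$ by Lemma 1. □

From now on $L=W$.

## Section 4. Bottlenecks.

We prove Theorem B by showing that if it fails, a random closed path violates Lemma 3. Fix $n$ and $R$. Let $M=R^{K'}$, where the constant $K'$ will depend only on $r$ and $|\Sigma|$. If $|\Sigma|^n\le M$, take $Z=\{\bar u\mid u\in\Sigma^n\}$. So assume $|\Sigma|^n>M$.

For $a\in\Sigma$ and $u,v\in\Sigma^n$, a *route* for $(a,u,v)$ is a path of length exactly $R$ from $\bar u$ to $\overline{av}$. Shorter paths can be padded with the identity letter. Run through the triples in some order, and for each one choose, if possible, a route avoiding all elements which are saturated at that moment. An element is *saturated* once it lies on at least $|\Sigma|^{2n}/M$ chosen routes.

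Let $Z$ be the final set of saturated elements. Then $|Z|\le(R+1)|\Sigma|M$, and no element lies on more than $2|\Sigma|^{2n}/M$ chosen routes. If no route was chosen for $(a,u,v)$, every path of length at most $R$ from $\bar u$ to $\overline{av}$ meets $Z$.

Call $(u,v)$ *linked* if a route was chosen for $(a,u,v)$ for every $a$. If at least $1/200$ of the pairs are not linked, the theorem holds with $c=1/(200|\Sigma|)$. We assume the contrary and derive a contradiction.

Let $U$ be the set of words $u$ such that $(u,v)$ is linked for at least $9/10$ of all $v$, and likewise $(v,u)$. By Markov's inequality $U$ contains at least $9/10$ of $\Sigma^n$.

For even $h$ define a *random linking* $(u_i)_{i\in\mathbb Z/h}$ as follows. Choose the terms of even index independently and uniformly from $U$. Then choose each term of odd index, independently and uniformly, from the words which make both $(u_{i-1},u_i)$ and $(u_i,u_{i+1})$ linked. At least $8/10$ of all words do so.

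The pair $(u_i,u_{i+1})$ takes any given value with probability at most $2|\Sigma|^{-2n}$. It is independent of the family of all $u_j$ with $j$ at distance at least $3$ from $\{i,i+1\}$. Consequently:

(∗) For fixed $a$, and even after conditioning on that family, a given element of $G$ lies on the chosen route for $(a,u_i,u_{i+1})$ with probability at most $4/M$.

Let $\gamma$ be a closed path of length $h$ whose $i$th edge starts at $g_i$ and has label $a_i$. Replace this edge by the translate under $g_i$ of the chosen route for $(a_i,u_i,u_{i+1})$. The translate runs from $g_i\bar u_i$ to $g_{i+1}\bar u_{i+1}$, so we obtain a closed path of length $hR$.

Start with any closed path $\gamma_0$ of length $20r^2$. Apply this operation $e=2r^2$ times, with independent linkings, to obtain $\gamma_1,\ldots,\gamma_e$. Each edge of $\gamma_j$ gives rise to $R^{e-j}$ consecutive edges of $\gamma_e$.

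Apply Lemma 3 to the label of $\gamma_e$. It divides the circle $\gamma_e$, at no more than $r$ points, into arcs which are either kept or deleted. There is an arc of each kind of length at least $20R^e$, and
$$\prod_{\text{kept arcs}}(\text{initial vertex})^{-1}(\text{terminal vertex})=1.\tag{4.1}$$

The $r^2$ intervals $(R^{e-j-1},10R^{e-j}]$ with $j=0,2,\ldots,e-2$ are disjoint. Choose $j$ so that no distance along the circle between two division points lies in the corresponding interval. The division points then form clusters of diameter at most $R^{e-j-1}$, and distinct clusters are more than $10R^{e-j}$ apart. Among the arcs joining different clusters some are kept and some are deleted. Hence some cluster $C_0$ has a kept arc on one side and a deleted arc on the other.

Each cluster $C$ lies in the part of $\gamma_e$ arising from two consecutive edges of $\gamma_{j+1}$. Let $g_C$ be the initial vertex of the first of these edges. Every vertex in $C$ has the form $g_Co$, where $o$ is determined by the index of that vertex in $\gamma_e$, the labels of the two edges, and the linkings used after $\gamma_{j+1}$ was formed.

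Substitute these expressions in (4.1). An arc within $C_0$ contributes a term $o^{-1}o'$, so $g_{C_0}$ occurs exactly once. Thus (4.1) determines $g_{C_0}$ from the elements $o$ and the other $g_C$.

Now prescribe in advance the number $j$, the indices of the division points, the choice of kept arcs, and the labels of the two edges for each cluster. The number of prescriptions is at most $R^{K''}$, where $K''$ depends only on $r$ and $|\Sigma|$. Each prescription gives an equation (4.1), with the elements $o$ computed from the prescribed labels.

To estimate the probability of this equation, condition on all linkings except the one applied to $\gamma_j$. This fixes $\gamma_j$ and all the elements $o$. The vertex $g_{C_0}$ lies on the route replacing a specified edge of $\gamma_j$, and the other $g_C$ lie on routes replacing edges at least $8$ places away. By (∗) the equation holds with probability at most $4/M$.

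Take $K'=K''+1$. With probability at least $1-4/R>0$ none of the equations holds. This contradicts Lemma 3 and proves Theorem B. □

## Section 5. Periodic Paths.

Write $x^\infty$ for the infinite word $xxx\cdots$. This section is devoted to the following lemma.

**Lemma 4.** *Suppose $G$ is not virtually nilpotent, and let $q,D,d$ be positive integers. All but a fraction $O(\ell^{-d})$ of the words $x\in\Sigma^\ell$ have this property. If $u$ and $v$ are each products of at most $q$ factors of $x^\infty$, both have length at most $\ell^D$, and $\bar u=\bar v$, then $|u|<|v|+\ell^2$.*

Let $\pi(s)$ be the largest fraction of the words of length $s$ having any one value. By Gromov's theorem [Gr], in the form proved in [DW], balls in $G$ grow faster than every polynomial. Varopoulos's estimate [VSC, Chapter VI] then shows that $\pi(s)=O(s^{-d})$ for every $d$. This is our only use of the hypothesis on $G$.

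Let $\ell$ be large, and put $s=\lfloor\sqrt\ell\rfloor$, $n=2s$, and $R=\ell^{D+1}$. For $Y\subset G$, let $[Y]$ consist of $1$ and all vertices on the lexicographically least geodesics from $1$ to points of $Y$. Each point of $[Y]$ is joined to $1$ by a geodesic inside $[Y]$.

Take the set $Z_0$ given by Theorem B. We may discard its points at distance more than $R+n$ from $1$. Define
$$Z=[Z_0],\qquad Z'=[ZZ^{-1}],\qquad Z^*=(Z'\cup Z'^{-1})^2.$$
These sets have size polynomial in $\ell$ and do not depend on $x$.

A *window* is a word $u^{-1}v$, where $(u,v)$ is one of the pairs in Theorem B(2). If a path is labelled by a window, its *center* is the vertex $g$ reached after $n$ letters, and its *wall* is $gZ$. Every path of length at most $R$ joining its two ends meets its wall.

We regard each factor of $x^\infty$ as located, so that its letters have positions in $\mathbb Z/\ell$. Call two factors $y,y'$ *close* if $\bar y'\in Z^*\bar y^{\pm1}Z^*$. This relation is symmetric. We impose two conditions on $x$.

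(1) The word $x$ contains six nonoverlapping windows.

(2) If $y,y'$ are close factors of $x^\infty$ of length less than $\ell$, then there are no $s$ consecutive positions which are all occupied by $y$ and all unoccupied by $y'$.

Disjoint blocks of length $2n+1$ are windows independently, each with probability at least $c$. So (1) fails with probability exponentially small in $\sqrt\ell$.

A failure of (2) gives one of at most $2\ell^4|Z^*|^2$ equations, in which a block of $s$ letters occurs exactly once. When the other letters are fixed, the equation determines the value of this block. So (2) fails with probability at most $2\ell^4|Z^*|^2\pi(s)$.

It therefore suffices to prove the property in Lemma 4 for a word $x$ satisfying (1) and (2). Taking $y'$ empty in (2) gives

(3) No factor of $x^\infty$ with length at least $s$ and less than $\ell$ has its value in $Z^*$.

Fix six windows as in (1). From now on only these and their periodic repetitions count as windows. Their centers divide $\mathbb Z/\ell$ into six arcs, each longer than $2n$.

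A *segment* is a path of length at most $\ell^D$ which is labelled by a factor of $x^\infty$ and stays within distance $\ell^D$ of $1$. A path is *short* if its length and the distance of its initial point from $1$ are both at most $\ell^{D+1/2}$. Every auxiliary path below consists of a bounded number of short paths and geodesics between their points, and so has length at most $R$.

**Lemma 5.** *Let $\alpha$ be a segment whose windows have centers $c_1,c_2,\ldots$ and walls $Y_1,Y_2,\ldots$.*

(a) *The walls are pairwise disjoint, and $\alpha$ meets $Y_i$ only in the interior of the $i$th window.*

(b) *Suppose one end of a short path lies on $\alpha$ before the $j$th window or on an earlier wall, and its other end lies on $\alpha$ after that window or on a later wall. Then the path meets $Y_j$.*

(c) *A short path inside a translate of $Z$ meets at most one $Y_i$.*

*Proof.* For (a) it suffices to show that no vertex $z$ of $\alpha$ at distance at least $n$ along $\alpha$ from $c_i$ lies in $c_iZZ^{-1}$. Take a counterexample for which this distance is least. We treat the case that $z$ follows $c_i$; the other is symmetric.

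By (3) the distance is at least $\ell$, so window $i+1$ lies between $c_i$ and $z$. Go from the end of that window along $\alpha$ to $z$, then by a geodesic inside $c_iZ'$ to $c_i$, and then along $\alpha$ to the beginning of that window. This path meets $Y_{i+1}$. The geodesic does not, since otherwise $c_i^{-1}c_{i+1}\in Z'Z^{-1}$, contrary to (3). A meeting on either of the other two parts would be a counterexample with smaller distance. This proves (a).

For (b), extend the given path at each end to the corresponding end of the $j$th window. If the end lies on a wall, first follow a geodesic inside that wall to its center. Then follow $\alpha$. The extended path meets $Y_j$, and by (a) the extensions do not.

If (c) fails, then by (b) the path meets two consecutive walls. This gives $c_i^{-1}c_{i+1}\in ZZ^{-1}ZZ^{-1}$, contrary to (3). □

**Lemma 6.** *In the notation of Lemma 5, let $y$ be the part of $\alpha$ from $c_i$ to $c_{i+1}$.*

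(a) *If a segment $\sigma$ has one end on $Y_i$ and the other on $Y_{i+1}$, then $|\sigma|<\ell$. Modulo $\ell$, it begins within $s$ positions of the beginning of $y$ and ends within $s$ positions of the end of $y$. In particular it occupies the middle position of $y$.*

(b) *No segment meets $Y_{i+2}$ and afterwards meets $Y_i$.*

*Proof.* Join the ends of $\sigma$ by the short path made of $y$ and geodesics inside $Y_i$ and $Y_{i+1}$. Suppose $|\sigma|\ge\ell$. Then $\sigma$ has five windows, and this path meets all their walls. Each geodesic meets at most one of them, so $y$ meets at least three. By Lemma 5(b), a subpath $y_1$ of $y$ joins two walls of $\sigma$ whose indices differ by $2$. Then $y_1$ is close to the factor $y_2$ of $\sigma$ joining their centers. But $y_2$ occupies two of the six arcs and $y_1$ lies within one, contrary to (2).

So $|\sigma|<\ell$, and (2) applies to the close factors $\sigma$ and $y$. It shows that $\sigma$ occupies one of the first $s$ positions of $y$ and misses one of the $s$ positions preceding $y$. Hence $\sigma$ begins within $s$ of the beginning of $y$. The other end is similar, and (a) follows.

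If (b) fails, some segment is a concatenation of a segment from $Y_{i+2}$ to $Y_{i+1}$ and a segment from $Y_{i+1}$ to $Y_i$. By (a), the position of the junction is within $s$ of that of $c_{i+2}$ and also within $s$ of that of $c_i$. These two positions are more than $2s$ apart modulo $\ell$. □

*Proof of Lemma 4.* Let $\alpha$ and $\sigma$ be the paths from $1$ labelled by $u$ and $v$. They have the same endpoints, and each consists of at most $q$ segments. Write $\alpha=\alpha_1\alpha_2\cdots$. Call a wall of $\alpha_i$ *deep* if $\alpha_i$ has at least $2q$ walls on each side of it. We claim that a deep wall $Y$ of $\alpha_i$ has two properties.

(i) The path $\alpha$ meets $Y$ only in the interior of its window.

(ii) If $Y'$ is a later wall along $\alpha$, then no short path inside $Y'$ starting at its center meets $Y$.

Within $\alpha_i$ both statements follow from Lemma 5(a). Suppose one of them fails at a later segment. Then there is a path from the end of $\alpha_i$ to $Y$ made of at most $q-1$ segments, traversed forwards, and at most one path inside a wall. By Lemma 5(b), its first visits to the walls of $\alpha_i$, from the last wall down to $Y$, occur in decreasing order. There are more than $2q$ such visits. But each segment contains at most two of them by Lemma 6(b), and the path inside a wall contains at most one by Lemma 5(c).

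If an earlier segment meets $Y$, the same count applies to the part of $\alpha$ running from that point to the beginning of $\alpha_i$. This proves the claim.

Go from the beginning of the window of $Y$ back along $\alpha$ to $1$, then along $\sigma$, and then back along $\alpha$ to the end of the window. This path meets $Y$, so by (i) $\sigma$ meets every deep wall.

Now let $Y'$ be a later deep wall. Modify the path just described so that it leaves $\sigma$ at its first point in $Y'$ and rejoins $\alpha$ by a geodesic inside $Y'$ to the center. By (i) and (ii), $\sigma$ meets $Y$ before it first meets $Y'$. Thus the first visits of $\sigma$ to the deep walls occur in order, and the subpaths between successive first visits do not overlap.

Fix one of the six arcs, and let $b$ be its middle position. There are at least $|u|/\ell-O(q^2)$ pairs of consecutive deep walls which belong to a single $\alpha_i$ and whose centers bound a copy of this arc. For all but at most $q$ of these pairs, the corresponding subpath of $\sigma$ lies in one segment. By Lemma 6(a) it then has a letter in position $b$. Since $v$ has at most $|v|/\ell+q$ letters in position $b$, we obtain
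$$|u|\le|v|+O(q^2\ell)<|v|+\ell^2$$
for large $\ell$. □

## Section 6. Proof of Theorem A.

Lemma 4 concerns only relations of polynomial length, whereas the order of $\bar x$ might be enormous. The last lemma closes this gap.

**Lemma 7.** *There are constants $q$ and $D$ with the following property. If $|x|=\ell\ge2$ and $\bar x$ has finite order, then there are words $u$ and $v$, each a product of at most $q$ factors of $x^\infty$, such that $\bar u=\bar v$ and $|v|+\ell^2\le|u|\le\ell^D$.*

*Proof.* Put $T=\ell^2$. Let $w$ be the shortest power of $x$ which lies in $W$ and has length greater than $(k+1)T$. Take a derivation tree for $w$.

Call a hole *large* if its length is at least $T$, and *small* otherwise. Let $\lambda(p)$ be the total length of the large holes of $p$. Give each large hole weight $T$, and give every other symbol the length of its yield as its weight. Call $p$ *heavy* if the total weight of $\beta(p)$ exceeds $(k+1)T$, and *light* otherwise. The root is heavy, every leaf is light, and
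$$|w(p)|\le\lambda(p)+(k+1)T\quad\text{if $p$ is light.}\tag{6.1}$$

Walk down from the root by the following rule. If the current vertex has a heavy argument, move to one. If it has none, move to its head, provided that the head is heavy and has at most $k$ large holes. Otherwise stop.

Every vertex visited is heavy and has at most $k$ large holes. A move to an argument does not increase $\lambda$. In a move from $p$ to its head, each new large hole is the yield of a light argument, and the large holes of different arguments are different large holes of $p$. By (6.1), such a move increases $\lambda$ by at most $k(k+1)T$.

The *type* of a visited vertex $p$ consists of

(1) the nonterminal $A(p)$, and the positions modulo $\ell$ at which $w(p)$ begins and ends;

(2) the list of its large holes in order, recording for each its variable and the positions modulo $\ell$ at which its yield begins and ends;

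(3) the set of variables which have small holes, with the value in $G$ of the yields of each.

The values in (3) are values of factors of $x^\infty$ shorter than $T$, and there are at most $\ell^3$ of those. So the number of types is bounded by a polynomial in $\ell$ which depends only on the grammar.

Suppose $p'$ is visited after $p$ and has the same type. We claim that $\lambda(p')\le\lambda(p)$. Form $z$ from $w(p')$ by replacing the yield of each large hole by that of the corresponding large hole of $p$. If we also replaced the yield of each small hole by that of a small hole of $p$ with the same variable, the value would not change, by (3). Lemma 1, applied to $p$ and $\beta(p')$, therefore shows that $z$ has the same value as $w(p)$.

Replace $w(p)$ by $z$ in $w$. The result lies in $W$, and by (1) and (2) it is a power of $x$. Its length is at least the weight of $\beta(p')$, which exceeds $(k+1)T$. The minimality of $w$ now gives
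$$|w(p)|\le|z|=|w(p')|-\lambda(p')+\lambda(p)\le|w(p)|-\lambda(p')+\lambda(p),$$
and the claim follows.

Consequently the vertices at which $\lambda$ attains a new maximum have distinct types. Each new maximum exceeds the preceding one by at most $k(k+1)T$. So $\lambda$ is bounded along the whole walk by a fixed polynomial in $\ell$.

Let $p$ be the last vertex visited. It is not a leaf, and all its arguments are light. By (6.1), every hole of its head $p_0$ has length at most $\Lambda=\lambda(p)+(k+1)T$. There are two cases.

Suppose $p_0$ has at most $k$ large holes. Then $p_0$ is light, and $u=w(p)=w(p_0)$ has length at most $k\Lambda+(k+1)T$. Let $v$ be the yield of a subsequence of $\beta(p)$ in $L_{A(p)}$ of length at most $k$. Since $p$ is heavy, the omitted symbols have total weight greater than $T$. Thus $|u|\ge|v|+T$.

Suppose instead that $p_0$ has more than $k$ large holes. Choose a subsequence $\beta_1$ of $\beta(p_0)$ in $L_{A(p_0)}$ of length at most $k$. It omits some large hole. By Lemma 2 there is a subsequence $\beta_2$ in $L_{A(p_0)}$ of length at most $k_{k+1}$ which includes that hole and all the symbols of $\beta_1$. Let $v$ and $u$ be the yields of $\beta_1$ and $\beta_2$. Then $|v|+T\le|u|\le k_{k+1}\Lambda$.

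In both cases $\bar u=\bar v$ by Lemma 1, and we may take $q=\max(k,k_{k+1})$. □

To prove Theorem A, apply Lemma 4 with the constants $q$ and $D$ of Lemma 7. By Lemma 7, a word whose value has finite order cannot have the property in Lemma 4. Such words therefore make up a fraction $O(\ell^{-d})$ of $\Sigma^\ell$. □

## References

[A] A. V. Aho, *Indexed grammars—an extension of context-free grammars*, J. ACM **15** (1968), 647–671.

[BEEGL] A. Bishop, M. Elder, A. Evetts, P. Gallot and A. Levine, *On groups with EDT0L word problem*, arXiv:2505.20057.

[CEF] L. Ciobanu, M. Elder and M. Ferov, *Applications of L systems to group theory*, Internat. J. Algebra Comput. **28** (2018), 309–329.

[D] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. **81** (1985), 449–457.

[DW] L. van den Dries and A. J. Wilkie, *Gromov's theorem on groups of polynomial growth and elementary logic*, J. Algebra **89** (1984), 349–374.

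[ES] J. Engelfriet and E. M. Schmidt, *IO and OI. I*, J. Comput. System Sci. **15** (1977), 328–353.

[F] M. J. Fischer, *Grammars with macro-like productions*, Ph.D. thesis, Harvard University, 1968.

[G] R. H. Gilman, *A shrinking lemma for indexed languages*, Theoret. Comput. Sci. **163** (1996), 277–281.

[GS] R. Gilman and M. Shapiro, *On groups whose word problem is solved by a nested stack automaton*, arXiv:math/9812028.

[Gr] M. Gromov, *Groups of polynomial growth and expanding maps*, Publ. Math. IHÉS **53** (1981), 53–73.

[H] T. Hayashi, *On derivation trees of indexed grammars: an extension of the uvwxy-theorem*, Publ. Res. Inst. Math. Sci. **9** (1973), 61–92.

[HR] D. F. Holt and C. E. Röver, *Groups with indexed co-word problem*, Internat. J. Algebra Comput. **16** (2006), 985–1014.

[MS] D. E. Muller and P. E. Schupp, *Groups, the theory of ends, and context-free languages*, J. Comput. System Sci. **26** (1983), 295–310.

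[VSC] N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, *Analysis and Geometry on Groups*, Cambridge University Press, 1992.

[Y] T. Yuyama, *On the Kanazawa–Salvati conjecture*, arXiv:2609.13871.
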